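\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\proofpart}[1]{\par\smallskip\noindent\textbf{#1}\enspace\ignorespaces}
\title{Unbounded phase velocity prevents wave breaking in the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We add a linear dispersive term $c(D)u_x$ to the Camassa--Holm equation, with a phase velocity $c(k)$ that is regular at infinity. If $|c(k)|\to\infty$, however slowly, then every initial velocity in $H^s$, $s>3/2$, generates a global strong solution, on the real line and on the circle. No smallness is assumed, and the momentum may have any sign. The result covers every dispersion $|D|^\delta\partial_x$ with $\delta>0$, logarithmic and iterated logarithmic dispersion, and the dispersion of water waves with surface tension. In the opposite direction, we show that dispersion of order less than $1/2$ prevents neither wave breaking nor concentration of energy. Both results extend to generalized hyperelastic-rod equations.
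\end{abstract}
\noindent\textbf{Keywords:} Camassa--Holm equation; wave breaking; weak dispersion; modified energy.
\tableofcontents

\setlength{\parskip}{3pt plus 0.5pt}
\section{Introduction}
\subsection{The equations and earlier results}
On $\R$ or $\T=\R/2\pi\mathbb Z$, consider
\begin{equation}
 u_t+uu_x+c(D)u_x=-P_x,\qquad P=p*\Bigl(g(u)+\frac12u_x^2\Bigr),\qquad u(0)=u_0.
 \label{eq:main}
\end{equation}
Here $D=-i\partial_x$, $p$ is the Green function of $1-\partial_x^2$, and $g$ is smooth with $g(0)=0$. The phase velocity $c$ is real, even and measurable. We always assume that the dispersion relation
\[
 \omega(k)=kc(k)
\]
is locally bounded and grows at most polynomially. We write $T^*$ for the lifespan of the strong solution $u\in C([0,T^*);H^s)$, $s>3/2$. For $g(u)=u^2+\lambda u$, equation \eqref{eq:main} reads
\begin{equation}
 u_t-u_{txx}+3uu_x+\lambda u_x+(1-\partial_x^2)c(D)u_x=2u_xu_{xx}+uu_{xxx}.
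 \label{eq:CH}
\end{equation}
The case $c=0$ is the Camassa--Holm (CH) equation with linear dispersion \cite{CH}, and a constant $c$ is removed by a change of frame. After rescaling, other choices of $g$ give the generalized hyperelastic-rod equations \cite{CHK} and the moderate-amplitude equation of Constantin and Lannes \cite{CL}.

For $c=0$, wave breaking was studied by Constantin and Escher \cite{CE}, and McKean \cite{McK} characterized it by the sign pattern of the initial momentum. For $\lambda\ne0$ and $u_0\in H^s(\R)$, $s>5/2$, Liu, Luo and Yin \cite[Theorem 1.1]{LLY} proved that
\begin{equation}
 T^*<\infty\quad\Longleftrightarrow\quad \lambda\Bigl(u_0-u_0''+\frac\lambda2\Bigr)(x_0)<0\quad\text{for some }x_0.
 \label{eq:LLY}
\end{equation}
They also related the compression of the breaking particles to the energy that concentrates at time $T^*$. Kim, Kwon and Shim \cite{KKS} constructed breaking solutions for $c=0$ and every $g$.

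By \eqref{eq:LLY}, no value of $\lambda$ rules out breaking. The phase velocity $\lambda/(1+k^2)$ produced by this term is bounded. That of water waves with surface tension is not, a difference pointed out by Dullin, Gottwald and Holm \cite{DGH}. This leads to the question of which linear dispersive terms do prevent wave breaking.

The earlier global results of this kind that we know concern dispersion of KdV strength, $|c(k)|\approx k^2$. Himonas and Misio\l ek \cite{HM} treated such a modification of CH. Ai and Avadanei \cite{AA} proved global well-posedness for the Hunter--Saxton equation with the term $u_{xxx}$, where a conserved quantity controls $\norm{u_{xx}}_2$. For $c(k)=|k|^\delta$, the corresponding Hamiltonian controls only the $H^{1+\delta/2}$ norm, which does not bound the slope when $\delta\le1$.

More is known for the Burgers nonlinearity, that is, for $u_t+uu_x+c(D)u_x=0$. Hur \cite{Hur} proved breaking for the Whitham equation, and Oh and Pasqualotto \cite{OP} proved it for $c(k)=|k|^\delta$, $-1<\delta<0$. Molinet, Pilod and Vento obtained global solutions for $\delta>6/7$ \cite{MPV}; see \cite{MPV2} for later progress. Computations of Klein and Saut \cite{KS} indicate blow-up for small positive $\delta$. For that equation, therefore, an unbounded phase velocity is not expected to suffice.

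\subsection{Main results}
Put $d(k)=kc'(k)$. We call $c$ \emph{regular} if, on some half-line $[k_0,\infty)$, it is smooth, $d$ is monotone and has no zero, and
\begin{equation}
 |k^nd^{(n)}(k)|\le C_n|d(k)|\quad(n\ge1),\qquad \lim_{k\to\infty}\frac{kd'(k)}{d(k)}\ \text{exists}.
 \label{eq:regular}
\end{equation}
These conditions exclude oscillation. They impose no minimal rate of growth on $c$.

\begin{theorem}[Unbounded phase velocity]\label{thm:global}
Let $c$ be regular, with $|c(k)|\to\infty$ as $k\to\infty$. Let $u_0\in H^s$, $s>3/2$, on $\R$ or $\T$. Then the strong solution of \eqref{eq:main} is global. Moreover, $R(t)=2+\norm{u(t)}_{H^s}$ satisfies
\begin{equation}
 \min\bigl\{\log R(t),\,|c(R(t))|\bigr\}\le C(1+t),\qquad t\ge0,
 \label{eq:growth}
\end{equation}
where $C$ depends only on $c$, $g$, $s$ and a bound for $\norm{u_0}_{H^s}$.
\end{theorem}

\begin{remark}
The theorem applies to every nonzero multiple of
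\[
 |k|^\delta\ \ (\delta>0),\qquad \log(1+|k|),\qquad \log\log(e+|k|),\qquad
 \sqrt{(1+\kappa k^2)\frac{\tanh k}{k}}\ \ (\kappa>0).
\]
The last function is the phase velocity of water waves with surface tension $\kappa$. The theorem also applies when $c(k)=\sum_i(1-k^{-1/n_i})$ for $k\ge1$, where $n_i\ge1$ and $\sum_i1/n_i<\infty$. For a sufficiently sparse sequence $(n_i)$, this function tends to infinity more slowly than any prescribed rate.
\end{remark}

The growth assumption cannot be omitted. In the next statement, $q$ is the particle flow, defined by $q_t=u(t,q)$ and $q(0,\xi)=\xi$.

\begin{theorem}[Weak dispersion]\label{thm:break}
Let $0<\alpha<1/2$. Suppose that $c$ is smooth for large $k$, where $|c^{(n)}(k)|\le C_nk^{\alpha-1-n}$ for all $n\ge0$. For every $s>3/2$, there are $u_0\in H^s(\R)$ and a compact interval $Z$ such that $T^*<\infty$ and
\begin{equation}
 \lim_{t\uparrow T^*}\sup_{\xi\in Z}\bigl|(T^*-t)u_x(t,q(t,\xi))+2\bigr|=0,\qquad
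 \lim_{t\uparrow T^*}\frac{|q(t,Z)|}{(T^*-t)^2}=2.
 \label{eq:collapse}
\end{equation}
In particular, a positive amount of energy concentrates at one point.
\end{theorem}

\begin{remark}[Power laws]
Take $c(k)=|k|^{\alpha-1}$ in \eqref{eq:CH}, so that the dispersion has order $\alpha>0$. No solution breaks if $\alpha>1$. This range cannot include $\alpha=1$, by \eqref{eq:LLY}. Some solutions also break if $\alpha<1/2$. The range $1/2\le\alpha<1$, which contains the order of pure gravity waves, is not decided here.
\end{remark}

\subsection{Motivation and strategy}
The usual energy estimate bounds the growth rate of $R$ by $1+\norm{u_x}_\infty$. In CH this quantity is controlled through the sign of the momentum. For nonconstant $c$ the momentum transport law is lost in general, and the only conservation law we use is that of the $H^1$ norm.

Suppose that $c$ increases. A wave packet of frequency $K$ overtakes a wave of frequency $2^j\ll K$ with relative speed
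\begin{equation}
 V_j=\omega'(K)-c(2^j)=d(K)+c(K)-c(2^j).
 \label{eq:V}
\end{equation}
A normal form should therefore replace the rate $\norm{u_x}_\infty$ by $\sum_je_j^2/V_j$, where $e_j^2$ is the energy near frequency $2^j$. Since $V_j\gtrsim d(2^j)$, we aim at a modified energy $\mathcal E\approx R^2$ with
\begin{equation}
 \Bigl|\frac{\mathrm d}{\mathrm dt}\log\mathcal E\Bigr|\le\frac{C}{\theta(R^5)},\qquad
 \theta(r)=\min\Bigl\{1,\min_{1\le k\le r}d(k)\Bigr\}.
 \label{eq:aim}
\end{equation}
The Osgood condition for this inequality is $\int^\infty\theta(k)\dd k/k=\infty$. For monotone $d$, it says exactly that $c$ is unbounded. Even a logarithmic loss in \eqref{eq:aim} would thus exclude the slowest phase velocities.

There are two obstacles. First, a single normal form leaves products of a low frequency of $u$ with a high frequency of $u_x$, and the energy does not control them. We remove the scales one at a time, letting each correction act on the symbol already corrected at all lower scales. Second, the pressure may contribute $1/V_j$ at each scale, with no square-summable factor. We sum these terms by parts, using the monotonicity of $V_j$ and the bound on $P_x$.

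The underlying tools are the normal forms of Shatah \cite{Sh}, the modified energies of Hunter, Ifrim, Tataru and Wong \cite{HITW}, and the balanced cubic estimates of Ai, Ifrim and Tataru \cite{AIT}. The frequency envelopes and the recursion over scales are modelled on Tao's gauge construction for wave maps \cite{Tao}, with a smoothing step as in the Nash--Moser scheme. Said \cite{Said} constructed a paradifferential gauge for weakly dispersive Burgers equations.

For Theorem~\ref{thm:break}, we use the variable $\rho=\sqrt{q_\xi}$ of \cite{Len,LLY} and solve backward from an almost singular state, in the manner of Merle \cite{Me}. At time $T^*-\tau$ the collapsing interval has length of order $\tau^2$. On this scale the dispersion has size $\tau^{-2\alpha}$, which is integrable when $\alpha<1/2$. As in \cite{OP}, a very flat profile is what makes the dispersion perturbative.

\noindent The paper is divided as follows.

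\noindent\textbf{Section 2.} We collect the local theory and the estimates on resonances and frequency envelopes.

\noindent\textbf{Section 3.} We construct the modified energy and prove Theorem~\ref{thm:global}.

\noindent\textbf{Section 4.} We prove Theorem~\ref{thm:break}.

\section{Preliminaries}
We normalize the Fourier transform by $v(x)=\int\widehat v(k)e^{ikx}\dd k$. On $\T$, integrals against $\widehat v$ are sums, and convolutions over $\R$ act on periodic lifts. Implicit constants may depend on $c$, $g$, $s$, a bound for $\norm{u_0}_{H^1}$, and the number of derivatives taken.

\subsection{Local solutions and the slope equation}
For $c=0$, the local theory can be found in \cite{LO,Da}.
\begin{lemma}[Local solutions]\label{lem:local}
For $u_0\in H^s$, $s>3/2$, equation \eqref{eq:main} has a unique maximal strong solution. It depends continuously on $u_0$ on compact subintervals of $[0,T^*)$, retains any higher Sobolev regularity of $u_0$, and conserves $\int(u^2+u_x^2)\dd x$. If $T^*<\infty$, then $\int_0^{T^*}\norm{u_x}_\infty\dd t=\infty$. The same holds backward in time.
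\end{lemma}
\begin{proof}
The operator $c(D)\partial_x$ is skew-adjoint and commutes with Fourier multipliers, so it drops out of every $L^2$-based energy estimate. Hence the $H^1$ norm is conserved, and the usual commutator and product estimates give
\begin{align*}
 \Bigl|\frac{\mathrm d}{\mathrm dt}\norm u_{H^s}^2\Bigr|&\lesssim(1+\norm{u_x}_\infty)\norm u_{H^s}^2,\\
 \Bigl|\frac{\mathrm d}{\mathrm dt}\norm{u-\tilde u}_{H^{s-1}}^2\Bigr|&\le C(\norm u_{H^s},\norm{\tilde u}_{H^s})\norm{u-\tilde u}_{H^{s-1}}^2
\end{align*}
for two solutions $u,\tilde u$. The assertions follow by Friedrichs regularization and the Bona--Smith argument \cite{BS}, as for $c=0$.
\end{proof}

The values of $c$ on a bounded set play no role. Let $\tilde c$ be smooth, even, and equal to $c$ for large $|k|$, and put $Q=P_x+(c-\tilde c)(D)u_x$. The last term is bounded in every $H^n$ by the energy. From now on we write $c$ for $\tilde c$, with the corresponding $\omega$. Set $w=u_x$ and $\sigma=s-1>1/2$.

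\begin{lemma}[The slope equation]
The solution satisfies
\begin{equation}
 u_t+uu_x+i\omega(D)u=-Q,\qquad w_t+(uw)_x+i\omega(D)w=\frac12w^2+f,
 \label{eq:slope}
\end{equation}
where $f=g(u)-P+f_0$ and $\norm{f_0}_{H^n}\lesssim1$ for every $n$. Moreover,
\begin{equation}
 \norm Q_\infty+\norm f_{H^1}\lesssim1,\qquad \norm f_{H^\sigma}\lesssim R,\qquad \norm{Q_x}_\infty\lesssim R^2.
 \label{eq:Qf}
\end{equation}
\end{lemma}
\begin{proof}
Since $P_{xx}=P-g(u)-w^2/2$, we have $-Q_x=w^2/2+f$. This gives \eqref{eq:slope}. The first bound follows from $\norm{g(u)}_{H^1}+\norm{w^2}_1\lesssim1$. The second follows from the composition estimate for $g(u)$ and
\[
 \norm{w^2}_{H^{\sigma-1}}\lesssim\norm{\langle k\rangle^\sigma\widehat{w^2}}_\infty\lesssim\norm w_2\norm w_{H^\sigma}.
\]
The third follows from $\norm w_\infty\lesssim R$.
\end{proof}

\subsection{The resonance function}
Until the end of Section~3, we assume the hypotheses of Theorem~\ref{thm:global}. The substitution $u(t,x)\mapsto-u(t,-x)$ replaces $c$ by $-c$ and $g(u)$ by $g(-u)$. We may therefore suppose that $c\to+\infty$, and choose the smooth modification so that $c'>0$ on $(0,\infty)$. We let $d(k)=kc'(k)$ for $k\ge1$, set $d(k)=d(1)$ for $0\le k\le1$, and extend $d$ evenly.

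The limit in \eqref{eq:regular} is nonnegative, because otherwise $c$ would be bounded. Consequently,
\begin{equation}
\begin{gathered}
 d(k)\gtrsim\langle k\rangle^{-1/10},\qquad d(k)\approx d(k')\quad\text{if }\langle k\rangle\approx\langle k'\rangle,\\
 |c^{(n)}(k)|+|\omega^{(n+1)}(k)|\lesssim\langle k\rangle^{-n}d(k)\qquad(n\ge1).
\end{gathered}
 \label{eq:d}
\end{equation}
Define $\theta$ by \eqref{eq:aim}, and put $\Theta(r)=\int_1^r\theta(k)\dd k/k$. If $d$ is eventually nondecreasing, then $\theta\approx1$. If it is eventually nonincreasing, then $\theta\approx d$. In both cases,
\begin{equation}
 \min\{\log r,|c(r)|\}\lesssim1+\Theta(r),\qquad r\ge2.
 \label{eq:osgood}
\end{equation}

The resonance function is $\Omega(k_1,k_2)=\omega(k_1+k_2)-\omega(k_1)-\omega(k_2)$. Since $\omega$ is odd, it equals $\pm\Omega(k,\eta)$, where $\eta\le k$ are the two smallest of $|k_1|$, $|k_2|$, $|k_1+k_2|$.

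\begin{lemma}[Nonresonance]\label{lem:res}
If $0<\eta\le k$ and $k\ge2$, then
\[
 \Omega(k,\eta)\gtrsim\eta\bigl(d(k)+d(\eta)\bigr),\qquad |k\partial_k\Omega|+|\eta\partial_\eta\Omega|\lesssim\Omega.
\]
\end{lemma}
\begin{proof}
With $V=d(k)+c(k)-c(\eta)$, we have
\[
 \Omega=k\bigl(c(k+\eta)-c(k)\bigr)+\eta\bigl(c(k+\eta)-c(\eta)\bigr)\approx\eta V.
\]
Also $d(\eta)\lesssim V$. This is clear if $\eta\ge k/2$. Otherwise $V\ge c(2\eta')-c(\eta')\approx d(\eta)$, where $\eta'=\max\{\eta,1\}$. Finally, \eqref{eq:d} gives $|\omega'(k+\eta)-\omega'(k)|\lesssim\eta d(k)/k$ and $|\omega'(k+\eta)-\omega'(\eta)|\lesssim V$.
\end{proof}

\subsection{Frequency envelopes}
Fix a smooth even function $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\varphi_0=\varphi$, $\varphi_j(\eta)=\varphi(2^{-j}\eta)-\varphi(2^{1-j}\eta)$ for $j\ge1$, and $\Delta_j=\varphi_j(D)$. Then $\varphi_j$ is supported in $A_j$, where $A_0=[-2,2]$ and $A_j=\{2^{j-1}\le|\eta|\le2^{j+1}\}$ for $j\ge1$. For $j\ge0$ and dyadic $K$, define
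\begin{gather*}
 e_j=\sum_i2^{-|i-j|/4}\norm{\Delta_iu}_{H^1},\qquad
 \beta_K=\sum_{2^i\ge K/40}\Bigl(\frac{2^i}K\Bigr)^{1/2}\bigl(\norm{\Delta_iw}_2+\norm{\Delta_if}_2\bigr),\\
 d_j=d(2^j),\qquad \Lambda=1/\theta(R^5)\ge1.
\end{gather*}

\begin{lemma}[Envelope bounds]
We have $\sum_je_j^2\lesssim1$ and
\begin{gather}
 \norm{\Delta_ju}_\infty+\sum_{i\ge j}2^{-i/2}e_i\lesssim2^{-j/2}e_j,\qquad
 \norm{\Delta_ju_x}_\infty+\sum_{i\le j}2^{i/2}e_i\lesssim2^{j/2}e_j,
 \label{eq:env}\\
 \sum_j\frac{e_j^2}{d_j}\lesssim\Lambda,\qquad \sum_KK^{2\sigma}\beta_K^2\lesssim R^2.
 \label{eq:sum}
\end{gather}
\end{lemma}
\begin{proof}
The first bound follows from energy conservation and Young's inequality. Bernstein's inequality and $e_i\le2^{|i-j|/4}e_j$ give \eqref{eq:env}. If $2^j\le R^5$, then $1/d_j\le\Lambda$. Since $e_j\lesssim2^{-j/4}R$, the other indices contribute at most $CR^2\sum_{2^j>R^5}2^{-2j/5}\lesssim1$ to the first sum in \eqref{eq:sum}. The last bound follows from \eqref{eq:Qf} and Young's inequality, because $\sigma>1/2$.
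\end{proof}

\section{Global existence for unbounded phase velocity}
Let $u$ be a solution with $u_0\in H^\infty$. Fix a dyadic $K\ge2^{12}$, and put
\[
 2^J=2^{-10}K,\qquad \psi(\eta)=\varphi(2^{-J}\eta),\qquad U=\psi(D)u=\sum_{j\le J}\Delta_ju.
\]
Let $\Pi$ be the Fourier projection onto $[K/5,5K]$. No constant below depends on $K$, $j$ or $t$.

\subsection{Reduction to a linear equation}
\begin{lemma}[Quadratic normal form]\label{lem:nf}
There is a complex-valued function $z=z_K$ such that
\begin{equation}
 z_t+i\omega(D)z+(Uz)_x=h,\qquad \norm{z-w}_2\lesssim K^{-2/5}\beta_K,\qquad \norm{\Pi h}_2\lesssim\Lambda\beta_K.
 \label{eq:z}
\end{equation}
\end{lemma}
\begin{proof}
\proofpart{Step 1. The bilinear correction.}
By \eqref{eq:slope},
\[
 w_t+i\omega(D)w+(Uw)_x=f-\mathcal R,\qquad \mathcal R=((u-U)w)_x-\frac12w^2.
\]
As a quadratic expression in $w$, $\mathcal R$ has the symmetric symbol
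\[
 r(k_1,k_2)=\frac{k_1+k_2}2\Bigl(\frac{1-\psi(k_1)}{k_1}+\frac{1-\psi(k_2)}{k_2}\Bigr)-\frac12.
\]
Take a smooth $\zeta$ supported in $[1/6,6]$ and equal to $1$ on $[1/5,5]$. Let $B$ be the bilinear multiplier with symbol
\[
 b(k_1,k_2)=\zeta\Bigl(\frac{k_1+k_2}K\Bigr)\frac{r(k_1,k_2)}{i\Omega(k_1,k_2)},
\]
and set $z=w+B(w,w)$. Then $z$ solves the equation in \eqref{eq:z}, with
\begin{equation}
\begin{aligned}
 \Pi h&=\Pi\bigl(f+2B(f,w)+B(w^2,w)-\mathcal C\bigr),\\
 \mathcal C&=2B((uw)_x,w)-\bigl(UB(w,w)\bigr)_x.
\end{aligned}
 \label{eq:h}
\end{equation}

\proofpart{Step 2. Symbol bounds.}
Put $\mu=1/(Kd(K))$. Split $b=b^{(1)}+b^{(2)}$, where $b^{(1)}=b\,\varphi((k_1-k_2)/(30K))$. We claim that
\begin{equation}
\begin{aligned}
 |b^{(1)}|+|k_1\partial_1b^{(1)}|+|k_2\partial_2b^{(1)}|&\lesssim\mu,\\
 |b^{(2)}|+K|\nabla b^{(2)}|+|k_1(\partial_1-\partial_2)b^{(2)}|&\lesssim\mu.
\end{aligned}
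 \label{eq:b}
\end{equation}
On the support of $b^{(1)}$, both $|k_i|$ are at most $33K$. If $|k_1|\le2^J$, then $\psi(k_1)=1$ and $\psi(k_2)=0$, so that $r=k_1/(2k_2)$. Lemma~\ref{lem:res} gives
\[
 |\Omega|\gtrsim|k_1|d(K),\qquad |k_1\partial_1\Omega|+|k_2\partial_2\Omega|\lesssim|\Omega|.
\]
Thus $b$ extends smoothly across $k_1=0$ and has the required bounds. The case $|k_2|\le2^J$ is symmetric. In the remaining case all three frequencies are comparable to $K$, and we use $|r|+K|\nabla r|\lesssim1$, $|\Omega|\gtrsim1/\mu$ and $K|\nabla\Omega|\lesssim|\Omega|$.

On the support of $b^{(2)}$, both $|k_i|$ are at least $12K$, and $2r=(k_1+k_2)^2/(k_1k_2)-1$. The smallest frequency is now $k_1+k_2$. Lemma~\ref{lem:res} gives $|\Omega|\gtrsim1/\mu$ and $K|\nabla\Omega|+|k_1(\partial_1-\partial_2)\Omega|\lesssim|\Omega|$. This proves \eqref{eq:b}.

\proofpart{Step 3. Cancellation of the transport terms.}
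The coefficient of $i\widehat u(\ell)\widehat w(k_1)\widehat w(k_2)$ in $\mathcal C$ is
\[
 C[b]=(k_1+\ell)b(k_1+\ell,k_2)+(k_2+\ell)b(k_1,k_2+\ell)-\psi(\ell)(k_1+k_2+\ell)b(k_1,k_2).
\]
We show that $|C[b]|\lesssim\mu|\ell|$ when $|k_1+k_2+\ell|\le5K$. Note that $|1-\psi(\ell)|\lesssim|\ell|/K$. By \eqref{eq:b}, the function $k_ib^{(1)}$ is Lipschitz in $k_i$ with constant $O(\mu)$. Hence
\[
 C[b^{(1)}]=\bigl((1-\psi(\ell))(k_1+k_2)-\psi(\ell)\ell\bigr)b^{(1)}(k_1,k_2)+O(\mu|\ell|)=O(\mu|\ell|).
\]
For the other part, write
\begin{align*}
 C[b^{(2)}]={}&\bigl[(k_1+\ell)b^{(2)}(k_1+\ell,k_2)-k_1b^{(2)}(k_1,k_2+\ell)\bigr]\\
 &+(k_1+k_2+\ell)\bigl[b^{(2)}(k_1,k_2+\ell)-\psi(\ell)b^{(2)}(k_1,k_2)\bigr].
\end{align*}
The first bracket is an increment of $k_1b^{(2)}$ in the direction $(1,-1)$, so it is $O(\mu|\ell|)$. The second is $O(\mu|\ell|/K)$.

\proofpart{Step 4. The $L^2$ bounds.}
Define $W$ by $\widehat W=|\widehat w|$. Since $|\ell\,\widehat u(\ell)|=\widehat W(\ell)$, the preceding steps give
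\[
 \norm{\Pi B(w^2,w)}_2+\norm{\Pi\mathcal C}_2\lesssim\mu\norm{\Pi(W^3)}_2.
\]
Write $W=W_-+W_+$, where $W_-$ contains the frequencies $|k|\le K/20$. Then $\Pi(W_-^3)=0$, and
\[
 \norm{W_-}_\infty\lesssim K^{1/2}e_J,\qquad \norm{W_+}_2+K^{-1/2}\norm{W_+}_\infty\lesssim\beta_K.
\]
Using $\norm{\Pi F}_2\lesssim K^{1/2}\norm F_1$ on the terms with at least two factors $W_+$, we find
\[
 \mu\norm{\Pi(W^3)}_2\lesssim\frac{e_J^2+\norm{W_+}_2^2}{d(K)}\,\beta_K\lesssim\Lambda\beta_K.
\]
In the last step we used \eqref{eq:sum}, together with $\norm{W_+}_2\lesssim1$ when $K\le R^5$ and $\norm{W_+}_2\lesssim K^{-1/2}R$ when $K>R^5$.

Finally, on the support of $b$ at least one $|k_i|$ is $\ge K/12$. The same $L^1$--$L^2$ inequality gives
\[
 \norm{B(w,w)}_2+\norm{B(f,w)}_2\lesssim\mu K^{1/2}\beta_K\lesssim K^{-2/5}\beta_K.
\]
Since $\norm{\Pi f}_2\lesssim\beta_K$, all terms of \eqref{eq:h} are estimated.
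\end{proof}

\subsection{Estimates at one scale}
From now on $0\le j\le J$ and $k\in[K/4,4K]$. For a symbol $a(x,k)$ and an amplitude $G(x,k,\eta)$, put
\[
 |a|_N=\max_{n\le N}\sup_{x,k}|(K\partial_k)^na|,\qquad
 |G|_{N,j}=\max_{n\le N,\ m\le4}\ \sup_{x,\,k,\,\eta\in A_j}|(K\partial_k)^n(2^j\partial_\eta)^mG|.
\]
The numbers $V_j$ of \eqref{eq:V} decrease with $j$ and satisfy
\begin{equation}
 V_j\gtrsim d(K)+d_j\gtrsim2^{-j/10},\qquad V_j-V_{j+1}\approx d_j.
 \label{eq:Vj}
\end{equation}
Set
\[
 M(k,\eta)=\frac\eta{\Omega(k,\eta)},\qquad \nu_j=\frac{d_j+2^jd(K)/K}{V_j^2}.
\]

\begin{lemma}[The inverse relative speed]\label{lem:M}
For every $N$ and every $n\le J$,
\[
 |M|_{N,j}\lesssim\frac1{V_j},\qquad |M(k,\eta)-M(k,2^j)|_{N,j}\lesssim\nu_j,\qquad \sum_{j\le n}\nu_j\lesssim\frac1{V_n}.
\]
\end{lemma}
\begin{proof}
We have
\[
 \frac1{M(k,\eta)}=\int_0^1\omega'(k+\vartheta\eta)\dd\vartheta-c(\eta).
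\]
For $\eta\in A_j$, this expression and $V_j$ are both comparable to $d(K)+c(K/8)-c(2^{j+1})$. By \eqref{eq:d}, its scaled derivatives are $O(d(K)+d_j)$. This proves the first bound. Since $c$ is even, \eqref{eq:d} also gives
\[
 \Bigl|\frac1{M(k,\eta)}-\frac1{M(k,2^j)}\Bigr|_{N,j}\lesssim d_j+\frac{2^jd(K)}K,
\]
and the second bound follows. For the third, \eqref{eq:Vj} yields $\nu_n\lesssim1/V_n$ and, for $j<n$,
\[
 \nu_j\lesssim\frac1{V_{j+1}}-\frac1{V_j}+\frac{2^j}{KV_n}.\qedhere
\]
\end{proof}

For an amplitude $G$ and a function $F(x)$, define the symbols
\begin{align*}
 I_j[G,F](x,k)&=\int\varphi_j(\eta)G(x,k,\eta)\widehat F(\eta)e^{i\eta x}\dd\eta,\\
 H_j[G]&=U\,I_j[G,u_x]-I_j[G,uu_x].
\end{align*}

\begin{lemma}[One-scale bounds]\label{lem:one}
If $|G|_{N,j}\le1$, then
\begin{gather*}
 |I_j[G,u]|_N\lesssim2^{-j/2}e_j,\qquad |I_j[G,u_x]|_N\lesssim2^{j/2}e_j,\\
 |I_j[G,Q]|_N\lesssim\min\{1,2^{-j}R^2\},\qquad |H_j[G]|_N\lesssim e_j^2.
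\end{gather*}
\end{lemma}
\begin{proof}
On either domain, $I_j[G,F]=\int_\R\kappa(x,k,y)F(x-y)\dd y$, where $\kappa=(2\pi)^{-1}\int_\R\varphi_jGe^{i\eta y}\dd\eta$. Integration by parts gives, for $n\le N$,
\[
 |(K\partial_k)^n\kappa|+2^{-j}|(K\partial_k)^n\kappa_y|\lesssim2^j(1+2^j|y|)^{-4}.
\]
We may replace $F$ by $\sum_{|i-j|\le1}\Delta_iF$, so the first three bounds follow from \eqref{eq:env} and \eqref{eq:Qf}. Next,
\[
 H_j[G]=\int_\R\kappa\,\bigl(U(x)-u(x-y)\bigr)u_x(x-y)\dd y=-\frac12\int_\R\kappa_y\,\bigl(U(x)-u(x-y)\bigr)^2\dd y.
\]
Splitting $u$ and $U$ at frequency $2^j$ and using \eqref{eq:env}, we get $|U(x)-u(x-y)|\lesssim2^{-j/2}e_j(1+2^j|y|)$. This proves the last bound.
\end{proof}

\subsection{An almost conserved symbol}
We use the quantization $a(x,D)v=\int a(x,k)\widehat v(k)e^{ikx}\dd k$. If $a$ is supported in $k\in[K/4,4K]$, then $a(x,D)v=\int_\R\check a(x,y)v(x-y)\dd y$ with $|\check a|\lesssim|a|_2K(1+K|y|)^{-2}$. Hence
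\begin{equation}
 \norm{a(x,D)}_{L^2\to L^2}\lesssim|a|_2,
 \label{eq:op}
\end{equation}
with no regularity in $x$ required. Fix a real smooth $\chi$ supported in $[1/2,2]$, with $\sum_{n\in\mathbb Z}\chi(2^{-n}k)^2=1$ for $k>0$.

\begin{lemma}[Almost conserved localization]\label{lem:Y}
There is an operator $Y=Y_K(t)$ such that $Y$ and
\[
 \mathcal Z=Y_t+i[\omega(D),Y]+U\partial_xY-Y\partial_xU
\]
satisfy $Y=\Pi Y\Pi$, $\mathcal Z=\Pi\mathcal Z\Pi$, and
\[
 \norm{Y-\chi(D/K)^2}_{L^2\to L^2}\lesssim\varepsilon_K,\qquad \norm{\mathcal Z}_{L^2\to L^2}\lesssim\Lambda.
\]
Here $\partial_xU$ denotes the operator $v\mapsto(Uv)_x$, and $\varepsilon_K=\sum_{j\le J}2^{-j/2}/V_j$ tends to zero as $K\to\infty$.
\end{lemma}
\begin{proof}
For each fixed $j$, $V_j\to\infty$ as $K\to\infty$. Thus $\varepsilon_K\to0$ by \eqref{eq:Vj} and dominated convergence.

\proofpart{Step 1. The recursion.}
For a symbol $a$, put
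\[
 (\delta a)(x,k,\eta)=\frac{(k+\eta)a(x,k+\eta)-ka(x,k)}\eta=\int_0^1\partial_k(ka)(x,k+\vartheta\eta)\dd\vartheta.
\]
If $a$ is supported in $k\in[K/3,3K]$, then $|\delta a|_{N,j}\lesssim|a|_{N+5}$. Fix a smooth kernel supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,19$. Let $S_j$ be convolution in $k$ with this kernel, rescaled to the length $2^{-12}2^{-j/20}K$. Then
\begin{equation}
 |S_ja|_N\lesssim|a|_N,\qquad |S_ja|_{N+5}\lesssim2^{j/4}|a|_N,\qquad |S_ja-a|_N\lesssim2^{-j}|a|_{N+20}.
 \label{eq:S}
\end{equation}
Define
\begin{equation}
 a_0=\chi(k/K)^2,\qquad G_j=M\,\delta S_ja_j,\qquad a_{j+1}=a_j+I_j[G_j,u]\qquad(0\le j\le J),
 \label{eq:rec}
\end{equation}
and set $a=a_{J+1}$, $Y=a(x,D)$.

The $j$th step enlarges the support in $k$ by at most $2^{-12}2^{-j/20}K+2^{j+1}$, and these numbers sum to less than $K/64$. So every $a_j$ is supported in $k\in[K/3,3K]$. By induction, the frequencies of $a_j$ in $x$ are at most $2^{j+1}\le K/256$. Since those of $U$ are at most $K/512$, we obtain $Y=\Pi Y\Pi$ and $\mathcal Z=\Pi\mathcal Z\Pi$.

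Lemmas~\ref{lem:M} and \ref{lem:one}, with \eqref{eq:Vj} and \eqref{eq:S}, show that any symbol $\tilde a$ with the support of $a_j$ satisfies
\begin{equation}
 |I_j[M\delta S_j\tilde a,u]|_N\lesssim2^{-j/2}2^{j/10}2^{j/4}|\tilde a|_N=2^{-3j/20}|\tilde a|_N.
 \label{eq:step}
\end{equation}
These factors are summable, so $|a_j|_N\lesssim1$ for every $N$. Using this bound with $N+5$ in place of $N$, we get
\begin{equation}
 |G_j|_{N,j}\lesssim\frac1{V_j},\qquad |a-a_j|_N\lesssim\sum_{i=j}^J\frac{2^{-i/2}e_i}{V_i}\lesssim2^{-2j/5}.
 \label{eq:aj}
\end{equation}
The case $j=0$ and \eqref{eq:op} give the stated bound on $Y-\chi(D/K)^2$.

\proofpart{Step 2. Derivatives along the wave packet.}
Let $\cT=\partial_t+(U+\omega'(K))\partial_x$. Both $\partial_x$ and $\cT$ commute with $M\delta S_j$. From \eqref{eq:rec} and \eqref{eq:slope},
\begin{align*}
 \partial_xa_{j+1}&=\partial_xa_j+I_j[M\delta S_j\partial_xa_j,u]+I_j[G_j,u_x],\\
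 \cT a_{j+1}&=\cT a_j+I_j[M\delta S_j\cT a_j,u]+I_j[(\omega'(K)-c(\eta))G_j,u_x]+H_j[G_j]-I_j[G_j,Q].
\end{align*}
We have $|\omega'(K)-c(\eta)|_{N,j}\lesssim V_j$. By Lemma~\ref{lem:one}, the source terms in these two recursions are $O(2^{j/2}e_j/d(K))$ and $O(2^{j/2}e_j+2^{j/10})$, respectively. Both recursions start from zero. Hence \eqref{eq:step} and \eqref{eq:env} yield
\begin{equation}
 d(K)|\partial_xa_j|_N+|\cT a_j|_N\lesssim2^{j/2}e_j+2^{j/10}.
 \label{eq:der}
\end{equation}

\proofpart{Step 3. The symbol of $\mathcal Z$.}
Applying $\mathcal Z$ to $e^{ikx}$ shows that its symbol is exactly
\[
 \mathfrak z=\mathcal Da-\sum_{j\le J}I_j[\delta a,u_x],\qquad
 \mathcal D=\partial_t+U\partial_x+i\bigl(\omega(k+D_x)-\omega(k)\bigr).
\]
Clearly $\mathcal Da_0=0$. The first equation of \eqref{eq:slope} gives
\begin{align*}
 \mathcal DI_j[G_j,u]&=I_j[i\Omega G_j,u]+I_j[E_j,u]+H_j[G_j]-I_j[G_j,Q],\\
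 E_j&=\Bigl(\partial_t+U\partial_x+i\bigl(\omega(k+\eta+D_x)-\omega(k+\eta)\bigr)\Bigr)G_j.
\end{align*}
Since $\Omega M=\eta$, we have $I_j[i\Omega G_j,u]=I_j[\delta S_ja_j,u_x]$. Therefore
\begin{equation}
 \mathfrak z=\sum_{j\le J}I_j[\delta(S_ja_j-a),u_x]+\sum_{j\le J}I_j[E_j,u]+\sum_{j\le J}H_j[G_j]-\sum_{j\le J}I_j[G_j,Q].
 \label{eq:four}
\end{equation}
By \eqref{eq:op}, it suffices to bound each sum by $C\Lambda$ in the norm $|\cdot|_2$. Note that $\sum_je_j^2/V_j\lesssim\Lambda$, by \eqref{eq:sum} and \eqref{eq:Vj}.

By \eqref{eq:S}, \eqref{eq:aj} and \eqref{eq:env}, the first sum is at most a constant times
\[
 \sum_{j\le J}2^{j/2}e_j\Bigl(2^{-j}+\sum_{i=j}^J\frac{2^{-i/2}e_i}{V_i}\Bigr)\lesssim1+\sum_{i\le J}\frac{e_i^2}{V_i}\lesssim\Lambda.
\]
For the second, write
\[
 E_j=\cT G_j+m(k+\eta,D_x)\partial_xG_j,\qquad m(k,\ell)=\int_0^1\bigl(\omega'(k+\vartheta\ell)-\omega'(K)\bigr)\dd\vartheta.
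\]
In view of the frequencies of $G_j$ in $x$, we may multiply $m$ by $\varphi(100\ell/K)$. By \eqref{eq:d}, the resulting operator and its scaled derivatives in $k,\eta$ have convolution kernels of $L^1$ norm $O(d(K))$. Thus \eqref{eq:der} gives $|E_j|_{2,j}\lesssim(2^{j/2}e_j+2^{j/10})/V_j$. The second sum is therefore at most $C\sum_j(e_j^2/V_j+2^{-3j/10})\lesssim\Lambda$. The third is at most $C\sum_je_j^2/V_j\lesssim\Lambda$.

\proofpart{Step 4. The pressure terms.}
Let $n$ be the largest index $j\le J$ with $2^j\le R^5$. In the last sum of \eqref{eq:four}, the indices $j>n$ contribute at most $CR^2\sum_{2^j>R^5}2^{-9j/10}\lesssim1$.

For $j\le n$, compare $G_j$ with the amplitude $\Gamma_j=M(k,2^j)\,\partial_k(ka)$, which does not depend on $\eta$. We have $|\delta a-\partial_k(ka)|_{2,j}\lesssim2^j/K$. Together with Lemma~\ref{lem:M}, \eqref{eq:S} and \eqref{eq:aj}, this gives
\[
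 \sum_{j\le n}|I_j[G_j-\Gamma_j,Q]|_2\lesssim\sum_{j\le n}\Bigl(\nu_j+\frac{2^{-2j/5}+2^j/K}{V_j}\Bigr)\lesssim\frac1{V_n}.
\]
The partial sums $Q_j=\varphi(2^{-j}D)Q$ are uniformly bounded, by \eqref{eq:Qf}. Summation by parts yields
\[
 \sum_{j\le n}I_j[\Gamma_j,Q]=\sum_{j\le n}\Gamma_j\Delta_jQ=\Gamma_nQ_n+\sum_{j<n}(\Gamma_j-\Gamma_{j+1})Q_j.
\]
Since $2^{j+1}\in A_j$, Lemma~\ref{lem:M} gives $|\Gamma_j-\Gamma_{j+1}|_2\lesssim\nu_j$. So this sum is also $O(1/V_n)$. Finally, $1/V_n\lesssim1/d_n\le\Lambda$.
\end{proof}

\subsection{The modified energy}
\begin{proof}[Proof of Theorem~\ref{thm:global}]
Assume first that $u_0\in H^\infty$, and put $F_K=\operatorname{Re}\langle Y_Kz_K,z_K\rangle$. By \eqref{eq:z},
\[
 \frac{\mathrm d}{\mathrm dt}\langle Yz,z\rangle=\langle\mathcal Zz,z\rangle+\langle Yh,z\rangle+\langle Yz,h\rangle.
\]
Only $\Pi z$ and $\Pi h$ enter these expressions, and $\norm{\Pi z}_2\lesssim\beta_K$. Lemmas~\ref{lem:nf} and \ref{lem:Y} give
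\begin{equation}
 |F_K'|\lesssim\Lambda\beta_K^2,\qquad
 \bigl|F_K-\norm{\chi(D/K)w}_2^2\bigr|\lesssim(\varepsilon_K+K^{-2/5})\beta_K^2.
 \label{eq:FK}
\end{equation}
Since $w$ is real, its positive frequencies control its norm. Hence, for each dyadic $K_0\ge2^{12}$,
\[
 R^2\lesssim K_0^{2\sigma}+\sum_{K\ge K_0}K^{2\sigma}\norm{\chi(D/K)w}_2^2,
\]
with a constant independent of $K_0$. By \eqref{eq:sum} and \eqref{eq:FK}, we can fix $K_0$ and then $C_0$, depending only on $c$, $g$, $s$ and the energy bound, such that
\[
 \mathcal E=C_0+\sum_{K\ge K_0}K^{2\sigma}F_K\quad\text{satisfies}\quad
 \mathcal E\approx R^2,\qquad |\mathcal E'|\lesssim\frac{\mathcal E}{\theta(R^5)}.
\]
The series may be differentiated termwise, because $\beta_K$ decays faster than any power of $K$, locally uniformly in time.

Choose $C_1$ with $R^5\le C_1\mathcal E^{5/2}$. As $\theta$ is nonincreasing,
\[
 \frac{\mathrm d}{\mathrm dt}\Theta(C_1\mathcal E^{5/2})=\frac52\,\theta(C_1\mathcal E^{5/2})\frac{\mathcal E'}{\mathcal E}\le C.
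\]
It follows that
\[
 \Theta(R(t))\le\Theta\bigl(CR(0)^5\bigr)+Ct,\qquad 0\le t<T^*.
\]
For $u_0\in H^s$, the same inequality follows by smooth approximation and continuous dependence. By \eqref{eq:osgood}, it implies \eqref{eq:growth} on $[0,T^*)$. Since $c$ is unbounded, $R(t)$ remains bounded on bounded time intervals, and so does $\norm{u_x(t)}_\infty$. Lemma~\ref{lem:local} gives $T^*=\infty$.
\end{proof}

\section{Breaking and compression for weak dispersion}
\begin{proof}[Proof of Theorem~\ref{thm:break}]
We use \eqref{eq:slope}, with $c$ now a smooth symbol of order $\alpha-1$. Fix an integer $N\ge\max\{s,2\}$. An integer $n>N+1$ will be chosen large. We place the singularity at time $0$ and write $\tau=-t$ and $\partial=\partial_\xi$.

\proofpart{Step 1. Almost singular data.}
Put $\rho_*=(1-\varphi)^n$. This function vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. For small $\epsilon>0$, prescribe at time $t=-\epsilon$
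\[
 q(\xi)=\int_0^\xi(\rho_*+\epsilon)^2\dd\xi',\qquad u(q(\xi))=-2\varphi(\xi/2)\int_0^\xi(\rho_*+\epsilon)\dd\xi'.
\]
Solve \eqref{eq:main} and $q_t=u\circ q$ backward in time, and set
\[
 \rho=\sqrt{q_\xi},\qquad v=\rho_t,\qquad y=w\circ q=\frac{2v}\rho.
\]
The function $v_\epsilon=v(-\epsilon,\cdot)$ is supported in $[-4,4]$, equals $-1$ on $[-2,2]$, and is bounded in every $C^m$ uniformly in $\epsilon$. The energy is also uniformly bounded. No constant below depends on $\epsilon$.

Let $\cL F=\bigl(i\omega(D)(F\circ q^{-1})\bigr)\circ q$. This operator is skew-symmetric for the norm $\norm F_\rho=\norm{\rho F}_2=\norm{F\circ q^{-1}}_2$. Equation \eqref{eq:slope} becomes
\begin{equation}
 v_t=-\frac12\rho\,\cL y+\frac12\rho\,(f\circ q).
 \label{eq:v}
\end{equation}
We work on an interval $\epsilon\le\tau\le\tau_1$, with $\tau_1\le\tau_0$ and $\tau_0$ small, under the bootstrap assumption
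\begin{equation}
 \norm{v-v_\epsilon}_{H^N}\le\frac12.
 \label{eq:boot}
\end{equation}
Write $\rho=\bar\rho+r$, where $\bar\rho=\rho_*+\epsilon-(\tau-\epsilon)v_\epsilon$. Then $r_t=v-v_\epsilon$ and $\norm r_{H^N}\le\tau$. On $[-2,2]$ we have $v\le-1/2$, and elsewhere $\rho\ge1/2$. Hence
\begin{equation}
 \rho\gtrsim\rho_*+\tau,\qquad v/\rho\le C.
 \label{eq:rho}
\end{equation}
We write $A\lesssim_*B$, or $A=O_*(B)$, if $|A|\le C\tau^{-C'/n}B$ with $C'$ depending only on $N$. Since $|\partial^j\rho_*|\lesssim\rho_*^{1-j/n}$, we have $|\partial^j\bar\rho|\lesssim_*\rho$ for $j\le N+1$. Leibniz's rule now gives
\begin{equation}
 \norm{\partial^j\rho/\rho}_2\lesssim_*1\quad(1\le j\le N),\qquad \norm{\rho\,\partial^jy}_2\lesssim_*1\quad(0\le j\le N),
 \label{eq:y}
\end{equation}
and the same bounds in $L^\infty$ when $j\le N-1$.

The functions $u\circ q$, $P\circ q$, $P_x\circ q$ and $(\partial_x^mf_0)\circ q$ are bounded in $L^\infty$ and in $\norm\cdot_\rho$. Their label derivatives are
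\[
 2\rho v,\qquad \rho^2P_x\circ q,\qquad \rho^2(P-g(u))\circ q-2v^2,\qquad \rho^2(\partial_x^{m+1}f_0)\circ q.
\]
By induction, their derivatives of orders $1,\dots,N$ are bounded in $L^2$. Thus $\norm{\rho\,(f\circ q)}_{H^N}\lesssim1$.

\proofpart{Step 2. The dispersion in particle labels.}
We claim that
\begin{equation}
 \norm{\cL F}_\rho\lesssim\tau^{-2\alpha}\bigl(\norm F_\rho+\norm{\partial F}_\rho\bigr),\qquad
 \norm{[\partial^j,\cL]y}_\rho\lesssim_*\tau^{-2\alpha}\quad(1\le j\le N).
 \label{eq:L}
\end{equation}
The kernel of $\Delta_ic(D)$ is $2^{i\alpha}\kappa_i(2^ix)$, where the $\kappa_i$ form a bounded set of Schwartz functions. With $X=q(\xi)-q(\xi')$, the corresponding part of $\cL$ has the two representations
\begin{align}
 \cL_iF(\xi)&=2^{i(1+\alpha)}\int\kappa_i'(2^iX)\,\rho(\xi')^2F(\xi')\dd\xi',\label{eq:low}\\
 \cL_iF(\xi)&=2^{i\alpha}\int\kappa_i(2^iX)\,\partial F(\xi')\dd\xi'.\label{eq:high}
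\end{align}
We use \eqref{eq:low} when $2^i\le\tau^{-2}$ and \eqref{eq:high} otherwise. Change variables to $x'=q(\xi')$, and recall that $\rho^{-2}\lesssim\tau^{-2}$. Young's inequality gives the factors $2^{i\alpha}$ and $2^{i(\alpha-1)}\tau^{-2}$, respectively. Their sum over $i$ is $O(\tau^{-2\alpha})$, which proves the first bound.

For the second, let $\partial$ act under the integrals as $\nabla=\partial_\xi+\partial_{\xi'}$. We have $\nabla^lX=\int_{\xi'}^\xi\partial^l(\rho^2)$, and
\[
 \partial^l(\rho^2)=O_*(\rho^2)\quad(l<N),\qquad \partial^N(\rho^2)=O_*(\rho^2)+\rho^2\,(h\circ q),
\]
where $h\circ q=2\partial^Nr/\rho$, so that $\norm h_2\le2\tau$. Apart from the terms containing $h$, we thus have $\nabla^lX=O_*(|X|)$, and the differentiated kernels keep their size and decay up to a factor $O_*(1)$. In the commutator at least one derivative misses $y$, so $y$ carries at most $N$ derivatives. These terms are bounded as before, using \eqref{eq:y}.

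The function $h$ occurs only when all $N$ derivatives fall on a single $X$ or on $\rho(\xi')^2$. In the first case it appears as $X\int_0^1h(q(\xi)-\vartheta X)\dd\vartheta$. In both cases we estimate $h$ in $L^2$ by Minkowski's inequality, and use $\norm y_\infty+\norm{\partial y}_\infty\lesssim_*\tau^{-1}$. Since $\norm h_2\le2\tau$, the same dyadic factors result. This proves \eqref{eq:L}.

\proofpart{Step 3. Closing the bootstrap.}
From \eqref{eq:v}, \eqref{eq:y} and \eqref{eq:L}, we obtain $\norm{\rho\cL y}_{H^{N-1}}+\norm{v_t}_{H^{N-1}}\lesssim_*\tau^{-2\alpha}$. These functions obey the same bound in $L^\infty$. Differentiating once more gives, in $L^2$,
\[
 \partial^Nv_t=-\frac12\rho\,\cL\partial^Ny+O_*(\tau^{-2\alpha}).
\]
At this order we use a good unknown in the sense of Alinhac \cite{Al},
\[
 G=\rho\,\partial_t\Bigl(\frac{\partial^Nr}\rho\Bigr)=\partial^N(v-v_\epsilon)-\frac v\rho\,\partial^Nr.
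\]
The difference $\frac12\rho\,\partial^Ny-G$ contains derivatives of $v$ and $r$ of order at most $N-1$ only. Its $H^1$ norm is therefore $O_*(1)$. Applying the first bound in \eqref{eq:L} to this difference divided by $\rho$, we find, in $L^2$,
\[
 G_t=\partial^Nv_t-\frac v\rho G-\frac{v_t}\rho\,\partial^Nr=-\rho\,\cL(G/\rho)-\frac v\rho G+O_*(\tau^{-2\alpha}).
\]
Since $2\alpha<1$, we can fix $n$ so large that each of the above bounds $O_*(\tau^{-2\alpha})$ is $O(\tau^{\gamma-1})$, for some $\gamma>0$. The term with $\cL$ is orthogonal to $G$. Because $\tau=-t$, \eqref{eq:rho} gives
\[
 \frac{\mathrm d}{\mathrm d\tau}\norm G_2^2\le2\int\frac v\rho\,G^2\dd\xi+C\tau^{\gamma-1}\norm G_2\le C\norm G_2^2+C\tau^{\gamma-1}\norm G_2.
\]
Both $G$ and $r$ vanish at $\tau=\epsilon$. Hence $\norm G_2\lesssim\tau^\gamma$, and
\[
 \norm{\partial^Nr/\rho}_2\le\int_\epsilon^\tau\norm{G/\rho}_2\dd\tau'\lesssim\tau^\gamma.
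\]
Together with the bound on $v_t$, these estimates give
\begin{equation}
 \norm{v-v_\epsilon}_{H^N}\lesssim\tau^\gamma.
 \label{eq:closed}
\end{equation}
This improves \eqref{eq:boot} if $\tau_0$ is small, independently of $\epsilon$. Since $\norm{u_x}_\infty\lesssim1/\tau$, Lemma~\ref{lem:local} extends the solution to $\epsilon\le\tau\le\tau_0$, and \eqref{eq:closed} holds there. For $|\xi|\le1$ we have $\bar\rho=\tau$ and $v_\epsilon=-1$. Consequently,
\begin{equation}
 u_x(t,q(t,\xi))=-\frac2\tau\bigl(1+O(\tau^\gamma)\bigr)\quad(|\xi|\le1),\qquad
 q(t,1)-q(t,-1)=2\tau^2\bigl(1+O(\tau^\gamma)\bigr).
 \label{eq:asym}
\end{equation}

\proofpart{Step 4. The limit $\epsilon\to0$.}
On each compact subinterval of $[-\tau_0,0)$, \eqref{eq:rho} and \eqref{eq:y} bound $u$ in $H^{N+1}$, and hence $u_t$ in $H^N$, uniformly for small $\epsilon$. Along a subsequence, $u$, $u_x$ and $q$ converge locally uniformly. The pressure converges by dominated convergence, and the linear term converges weakly. The limit is thus a solution in $C([-\tau_0,0);H^N)$. It satisfies $q_t=u\circ q$ and \eqref{eq:asym}.

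Take $u_0=u(-\tau_0)\in H^s$ and $Z=q(-\tau_0,[-1,1])$, and translate time by $\tau_0$. Uniqueness and \eqref{eq:asym} give $T^*=\tau_0$ and \eqref{eq:collapse}. The integral of $u_x^2$ over $q(t,Z)$ tends to $8$. Since $u$ is bounded, this interval converges to a point.
\end{proof}

\end{document}
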